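# The Spectrum of the Farey Transfer Operator at Negative Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transfer operator of the Farey map is a basic model for the spectral theory of intermittency. At negative inverse temperature β its subleading spectrum has been known only numerically, apart from polynomial eigenfunctions at integer 2β. We count the eigenvalues of modulus at least one for every β<0. They are all real, and for non-integer β there are exactly ⌈|β|/2⌉ of them, with explicitly given signs. On each interval −j−1≤β≤−j−1/2 we show that the whole spectrum is real and count all isolated eigenvalues. On the remaining intervals we obtain an index formula, and we prove that non-real eigenvalues appear just below every negative integer. In particular, self-adjointness does not extend to all negative temperatures.

## I. Introduction

An intermittent system alternates between long regular phases and short chaotic bursts. The simplest models are interval maps which expand everywhere except at one indifferent fixed point. In the thermodynamic formalism such a map $f$ is studied through a transfer operator with weight $|f'|^{-\beta}$. Positive β favors the regular phases, and negative β the most unstable orbits.

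Prellberg and Slawny [1] established a phase transition of the leading eigenvalue for maps of this kind, and Rugh [2] confined the continuous spectrum to $[0,1]$ in the analytic case. For the Farey map, Isola [3] proved self-adjointness at β=1. Prellberg [4] gave a self-adjoint representation depending on β and computed eigenvalues by means of a first-return operator. He found a second eigenvalue which emerges at β=−3/2 and passes through −1 at β=−2.

The integral transform behind this representation converges only for β>0, and the later Hilbert space theory [5,6] also concerns that range. When −2β is a positive integer, there is an invariant space of polynomials [4,5,7]. The resulting matrix governs power sums of Stern's sequence. Speyer [8], answering questions of Stanley, showed that it is diagonalizable over ℝ and bounded the multiplicities of 0 and ±1 from below. We know of no rigorous count of the eigenvalues for general negative β. The present work supplies one, and shows that the real spectrum displayed in [4] is incomplete.

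The Farey map is $f(x)=x/(1-x)$ on $[0,1/2]$ and $f(x)=(1-x)/x$ on $[1/2,1]$. Throughout we put $N=-2\beta>0$, so that its transfer operator $\mathcal P=\mathcal P_0+\mathcal P_1$ reads

$$\mathcal P\varphi(x)=(1+x)^N\left[\varphi\Big(\frac x{1+x}\Big)+\varphi\Big(\frac1{1+x}\Big)\right].\tag{1}$$

Let $\mathcal D$ be the Hilbert space of series $g(w)=\sum c_nw^n$ with $\sum(n+1)^{N+1}|c_n|^2<\infty$. We consider $\mathcal P$ on

$$\mathcal H_\beta=\{\varphi(x)=g(1-x):g\in\mathcal D\}.$$

For β>0 the same definition gives the space of [4,5] with an equivalent norm, since the transform used there sends Laguerre polynomials to multiples of $(1-x)^n$.

For an integer $j\ge0$, let $n_j^+$ and $n_j^-$ count the non-negative integers $k=j,j-2,j-4,\dots$ for which $\cos(\pi k/3)$ is positive and negative, respectively. Put $n_{-1}^\pm=0$. We prove three statements.

**(A)** *For every β<0 the spectrum of $\mathcal P$ consists of $[0,1]$ and finitely many isolated eigenvalues. Their numbers, with algebraic multiplicity, are as follows.*

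| β | λ>1 | λ<−1 | inside the unit disc |
|---|---|---|---|
| $\beta=-j$, $j\ge1$ | $\lfloor j/6\rfloor+1$ | $\lfloor (j+3)/6\rfloor$ | $\lfloor (j+3)/6\rfloor$ |
| $-j-\frac12<\beta<-j$ | $n_j^+$ | $n_j^-$ | $n_{j-1}^-+2(n_{j-1}^+-\kappa)$ |
| $\beta=-j-\frac12$ | $n_j^+$ | $n_j^-$ | $0$ for even $j$, $n_j^-$ for odd $j$ |
| $-j-1<\beta<-j-\frac12$ | $n_j^+$ | $n_j^-$ | $n_{j+1}^-$ |

*Here κ is an integer with $0\le\kappa\le n_{j-1}^+$, which vanishes unless there is an embedded eigenvalue in $(0,1)$. In the second row at least $n_{j-1}^-$ eigenvalues lie in $(-1,0)$. In the other rows the spectrum is real.*

**(B)** *Every eigenvalue with $|\lambda|\ge1$ is real and semisimple. The points $\pm1$ can be eigenvalues only at $\beta=-j$, where their multiplicities are*

$$m_+=\lceil j/2\rceil-\lfloor j/3\rfloor-1,\qquad m_-=\lfloor j/2\rfloor-\lfloor j/3\rfloor .\tag{2}$$

*For non-integer β exactly $\lceil|\beta|/2\rceil$ eigenvalues lie outside the unit disc.*

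**(C)** *For $-3/2<\beta<-1$ the isolated spectrum consists of the leading eigenvalue and one conjugate pair of simple non-real eigenvalues. For every $j\ge1$ there is $\varepsilon_j>0$ such that $\mathcal P$ has non-real eigenvalues whenever $-j-\varepsilon_j<\beta<-j$.*

We first show that $\mathcal P$ is symmetric for a possibly indefinite form, and that all but finitely many of its coordinates follow a Markov chain. We then count the eigenvalues, controlling their passage through ±1 by the trivial zeros of two Selberg zeta functions. Finally, an oscillation argument produces the non-real eigenvalues.

## II. Spectral Properties at Negative Temperature

Composition with a Möbius self-map of the unit disc is bounded on $\mathcal D$, as is multiplication by a function holomorphic near the closed disc. This follows from Littlewood's subordination principle, on expressing the norm through a weighted Bergman norm of a high derivative. Thus $\mathcal P_0$ is bounded. The operator $\mathcal P_1$ is compact, because $1/(1+x)$ maps $|x-1|\le1$ into its interior.

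Differentiation is a Fredholm map $\mathcal H_\beta\to\mathcal H_{\beta+1}$, and it intertwines the two operators $\mathcal P_0$ up to the compact term $N(1+x)^{-1}\mathcal P_0$. After finitely many steps we reach β>0, where $\mathcal P_0$ is conjugate to multiplication by $e^{-s}$ on the half-line [4]. Hence $\mathcal P$ has essential spectrum $[0,1]$, and the rest of its spectrum consists of isolated eigenvalues of finite multiplicity.

### A symmetric matrix

Put $w=(x-1)/(x+1)$ and $e_n(x)=(1+x)^Nw^n$. Let $\mathcal K$ be the space of functions

$$\psi(x)=(1+x)^Ng(w)=\sum_nc_ne_n(x),\qquad g\in\mathcal D\text{ even}.$$

Indices of coefficients and matrices are even unless stated otherwise. As $N>0$, we have $\sum|c_n|<\infty$. So ψ is holomorphic in $\operatorname{Re}x>0$, continuous up to the boundary and polynomially bounded. It satisfies $\psi(x)=x^N\psi(1/x)$.

For $\varphi(x)=g(1-x)$ we have $\mathcal P\varphi=(1+x)^N[g(\frac{1-w}2)+g(\frac{1+w}2)]$. Thus $\mathcal P$ maps $\mathcal H_\beta$ boundedly into $\mathcal K$, which is continuously embedded in $\mathcal H_\beta$. The non-zero spectra on the two spaces therefore agree, with multiplicities, and we work on $\mathcal K$. There

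$$\mathcal P\psi(x)=\psi(x+1)+x^N\psi(1+1/x),\qquad x^N\psi(1+1/x)=\sum_nc_n(2x+1)^{N-n}.\tag{3}$$

Letting $x\to0$ gives

$$\mathcal P\psi(0)=\psi(1)+\psi(0).\tag{4}$$

Writing $\mathcal Pe_n=\sum_kp_{nk}e_k$, we find

$$\sum_kp_{nk}w^k=2^{-N}\left[(3-w)^{N-n}(1+w)^n+(3+w)^{N-n}(1-w)^n\right].\tag{5}$$

By the binomial theorem,

$$\binom Nnp_{nk}=\text{coefficient of }v^nw^k\text{ in }2^{1-N}(3-v-w-vw)^N,\tag{6}$$

which is symmetric in $n$ and $k$. For non-integer $N$ we put $c_n=\binom Nny_n$. Then $\mathcal P$ acts as $y\mapsto(\sum_kp_{nk}y_k)_n$, and it is symmetric for the form

$$[\psi,\psi]=\sum_n\binom Nn|y_n|^2 .$$

For even $n>N$ we have $\binom Nn=\mu_n/\Gamma(-N)$, where $\mu_n=\Gamma(n-N)/n!\sim n^{-N-1}$. There are three cases.

- If $2j+1<N<2j+2$, all weights are positive, and $\mathcal P$ is self-adjoint for an equivalent Hilbert norm on $\mathcal K$.
- If $2j<N<2j+1$, the weights with $n\le2j$ are positive and the others are negative. Then $\mathcal K$ is a Pontryagin space with $j+1$ positive squares [9].
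- If $N$ is an integer, the polynomials $e_n$ with $n\le N$ span an invariant subspace $\mathcal V$. On $\mathcal V$ the same form is defined and positive, and $\mathcal P$ is self-adjoint.

### Reduction to finitely many coordinates

Fix $j\ge0$ and let $\max(0,2j-1)<N<2j+2$. Call the indices $n\le2j$ *low* and the others *high*, and split the matrix accordingly:

$$(p_{nk})=\begin{pmatrix}A&B\\C&D\end{pmatrix}.$$

The low weights are positive and define an inner product $(\cdot,\cdot)$. For high $n$, expanding $3-w=4-(1+w)$ in (5) gives

$$\mu_np_{nk}=2^{N+1}\sum_{r\ge n}\mu_r4^{-r}\binom rn\binom rk>0,\tag{7}$$

where $r$ runs over both parities. Evaluating (5) and its derivative at $w=1$ gives

$$\sum_kp_{nk}=1,\qquad\sum_kk\,p_{nk}=n-N/2.\tag{8}$$

By (7), $D$ is symmetric and non-negative on $\ell^2(\mu)$. Its row sums are less than one, so that

$$0\le\langle Dy,y\rangle_\mu<\langle y,y\rangle_\mu\qquad(y\ne0).\tag{9}$$

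For integer $N$ we have $B=0$, and $\mathcal P$ acts on $\mathcal K/\mathcal V$ as $D$ in the coordinates $c_n/\mu_n$. In that case every root vector for an eigenvalue outside $[0,1)$ lies in $\mathcal V$.

By (8), the high rows define a Markov chain with drift $-N/2$, which we stop at the first low index. Optional stopping bounds the mean stopping time from $n$ by $2n/N$. For $|\lambda|\ge1$ put

$$H_\lambda=\sum_{r\ge0}\lambda^{-r-1}D^rC,\qquad S_\lambda=A+BH_\lambda .$$

The absolute row sums of $H_\lambda$ are at most one. The bound on the stopping time makes each row converge locally uniformly in $(\lambda,N)$, so the entries are continuous. Moreover, by (6),

$$B_{kn}=\frac1{\Gamma(-N)}\,\frac{\mu_np_{nk}}{\binom Nk}.$$

Thus $BH_\lambda$ is $1/\Gamma(-N)$ times a continuous matrix. It follows that $S_\lambda$ is continuous in $(\lambda,N)$ and differentiable in $N$ at $N=2j$. For real λ it is symmetric for $(\cdot,\cdot)$.

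Given a low vector $y$, let $\psi_y\in\mathcal K$ have low coordinates $y$ and high coordinates $H_\lambda y$. Then

$$(\lambda-\mathcal P)\psi_y=\sum_{n\le2j}\binom Nn\big((\lambda-S_\lambda)y\big)_n\,e_n .\tag{10}$$

By (9), the eigenfunctions for λ are exactly the $\psi_y$ with $S_\lambda y=\lambda y$.

We claim that

$$[\psi_y,\psi_y]>0\qquad(y\neq0).\tag{11}$$

Only $2j<N<2j+1$ needs an argument. There every low weight is at least one, and every high coordinate has modulus at most $\max|y_k|$. The moduli of the high weights sum to at most

$$\delta=\sum_{\text{all }n\ge2j+2}\left|\binom Nn\right|=\frac{(N-1)\cdots(N-2j)\,(2j+1-N)}{(2j+1)!}<1,\tag{12}$$

which proves (11). An eigenvector with a non-real eigenvalue, or at the start of a non-trivial Jordan chain, has $[\psi,\psi]=0$. Hence all eigenvalues with $|\lambda|\ge1$ are real and semisimple.

For real λ with $|\lambda|>1$ we have

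$$((\lambda-S_\lambda)y,y)=((\lambda-A)y,y)-\frac{\langle(\lambda-D)^{-1}Cy,Cy\rangle_\mu}{\Gamma(-N)}.\tag{13}$$

The λ-derivative of this expression is $[\psi_y,\psi_y]>0$, so the eigenvalues of $\lambda-S_\lambda$ increase strictly. Consequently, for $\sigma=\pm1$,

$$\#\{\text{eigenvalues of }\mathcal P\text{ with }\sigma\lambda>1\}=\#\{\text{negative eigenvalues of }1-\sigma S_\sigma\}.\tag{14}$$

### The signature of the operator

We next diagonalize the form $[\mathcal P\psi,\psi]$. For finitely supported $y$, let ℓ be the functional on power series with $\ell(v^n)=y_n$ for even $n$ and $\ell(v^n)=0$ for odd $n$. By (6), the form is obtained by applying ℓ in $v$, and its conjugate in $w$, to $2^{1-N}(3-v-w-vw)^N$. The substitution $v=\sqrt3\tan a$, $w=\sqrt3\tan b$ gives

$$3-v-w-vw=\frac{2\sqrt3\,\cos(a+b+\pi/6)}{\cos a\,\cos b}.$$

For non-integer $N$ and $|\alpha|<\pi/2$, moving the contour of the Mellin–Barnes binomial integral to real part $N/2$ gives

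$$(2\cos\alpha)^N=2\sum_{0\le k<N/2}\binom Nk\cos((N-2k)\alpha)+\int_{\mathbb R}\frac{|\Gamma(i\tau-N/2)|^2}{2\pi\Gamma(-N)}e^{2\tau\alpha}d\tau ,$$

where $k$ has either parity. Define $q(\xi)=\ell(\cos(\xi a)/\cos^Na)$. The map $y\mapsto q$ is a triangular bijection onto the even polynomials. Up to a positive factor, $[\mathcal P\psi,\psi]$ equals

$$2\sum_{0\le k<N/2}\binom Nk\cos\frac{\pi(N-2k)}6\,|q(N-2k)|^2+\int_{\mathbb R}\frac{|\Gamma(i\tau-N/2)|^2}{2\pi\Gamma(-N)}\cosh\frac{\pi\tau}3\,|q(2i\tau)|^2d\tau .\tag{15}$$

The even polynomials are dense in the even $L^2$ space defined by the moduli of these weights. Indeed, pair a vector orthogonal to them with $\cosh(s\xi)$. The result is analytic near the real $s$-axis and has zero Taylor series, so it vanishes. The integral contributes a bounded function of $s$, whereas the terms $\cosh((N-2k)s)$ grow at distinct rates. Their coefficients therefore vanish, and Fourier uniqueness disposes of the integral.

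We can thus read off the signature from (15). On $2k-1<\xi<2k+1$, the sign of $\cos(\pi\xi/6)$ is that of $\cos(\pi k/3)$. Hence $[\mathcal P\psi,\psi]$ has exactly

$$\begin{aligned}&n_j^++n_{j-1}^+\ \text{ positive squares}&&\text{for }2j<N<2j+1,\\&n_{j+1}^-+n_j^-\ \text{ negative squares}&&\text{for }2j+1<N<2j+2.\end{aligned}\tag{16}$$

For integer $N$ we use the finite binomial expansion of $(2\cos\alpha)^N$ instead. The values $q(N),q(N-2),\dots$ at non-negative arguments are coordinates on $\mathcal V$. So the eigenvalues of $\mathcal P$ on $\mathcal V$ have the same signs as the numbers

$$\cos(\pi\xi/6),\qquad\xi=N,N-2,\ldots\ge0.\tag{17}$$

## III. Counting the Eigenvalues

### Integer values of N

We begin with $N=2j\ge2$, using the modular group as Speyer does [8]. On the space $\mathcal W$ of all polynomials of degree at most $N$, put

$$\mathcal T\psi=\psi(x+1)+(1+x)^N\psi\Big(\frac x{1+x}\Big),\quad R\psi=x^N\psi\Big(-\frac1x\Big),\quad U\psi=x^N\psi\Big(1-\frac1x\Big).$$

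Then $R^2=U^3=1$, and $RU$ is the unit shift. With the projection $\Pi=(1+U+U^2)/3$ we have

$$R\mathcal T=3\Pi-1.\tag{18}$$

The operators $\mathcal T$, $R$ and Π preserve $\mathcal V$ and the span $\mathcal V'$ of the $e_n$ with odd $n<N$. On $\mathcal V$ we have $\mathcal T=\mathcal P$.

No non-zero $\phi\in\mathcal W$ satisfies both $U\phi=\phi$ and $R\phi=\sigma\phi$. Such a polynomial would be periodic, hence constant, whereas $R1=x^N$. Now $\mathcal T\psi=\sigma\psi$ means $3\Pi\psi=(1+\sigma R)\psi$, so both sides vanish. The eigenspace is therefore $\ker\Pi\cap\ker(R+\sigma)$. Since the representation $\mathcal W$ is self-dual, the same observation shows that these two kernels together span $\mathcal W$. In each of $\mathcal V$ and $\mathcal V'$ the multiplicity of σ is thus

$$\dim\ker(R+\sigma)-\operatorname{rank}\Pi .$$

We have $Re_n=(-1)^ne_{N-n}$. The eigenvalues of $U$ are $e^{2\pi ik/3}$ with $|k|\le j$. The symmetry $\psi\mapsto x^N\psi(1/x)$ exchanges $k$ and $-k$, and fixes the eigenvector $(x^2-x+1)^j$ for $k=0$. So Π has rank $\lfloor j/3\rfloor+1$ on $\mathcal V$ and $\lfloor j/3\rfloor$ on $\mathcal V'$. This gives the multiplicities (2) on $\mathcal V$, and the multiplicities $m_++1$ and $m_-$ on $\mathcal V'$. For σ=1 this is the classical count of period polynomials [10].

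On $\mathcal V$, the involution $R$ is self-adjoint. Let $(a_+,a_-)$ be the signature of $\mathcal P+R=3R\Pi$. The range and kernel of Π are orthogonal for the form $[R\,\cdot,\cdot]$, and on them $\mathcal P$ equals $2R$ and $-R$. Hence the number of positive eigenvalues of $\mathcal P$ on $\mathcal V$ is

$$a_++\dim\ker(R+1)-a_-=2a_++m_+ .$$

On the other hand,

$$\mathcal P-1\le\mathcal P+R=3R\Pi,\qquad\mathcal P^{-1}-1\le\mathcal P^{-1}+R=\tfrac32R(R\Pi)R .$$

So each of $(1,\infty)$ and $(0,1)$ contains at most $a_+$ eigenvalues, and therefore exactly $a_+$. In the same way each of $(-\infty,-1)$ and $(-1,0)$ contains exactly $a_-$. Comparison with (17) gives

$$2a_\sigma+m_\sigma=n_j^\sigma+n_{j-1}^\sigma .\tag{19}$$

Hence $a_+=\lfloor j/6\rfloor+1$ and $a_-=\lfloor(j+3)/6\rfloor$, which is the first row of the table.

For odd $N$, neither 1 nor −1 is an eigenvalue. Suppose that $\mathcal P\psi=\sigma\psi$ with $\psi\in\mathcal V$. By (3), $\sigma\psi(x)-\psi(x+1)$ is odd under $x\mapsto-1-x$. Hence the polynomial $\phi(x)=\psi(x)-\sigma\psi(-x)$ satisfies $\phi(x+1)=\sigma\phi(x)$, and it must vanish. So ψ has a definite parity. The relation $\psi(x)=x^N\psi(1/x)$ reverses parity, and thus $\psi=0$.

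### Passage through ±1

On the Hardy space of the disc $|x-1|<3/2$ consider the first-return operators

$$\mathcal G_\sigma h(x)=\sum_{n\ge1}\sigma^n(n+x)^{-2\beta}h\Big(\frac1{n+x}\Big),$$

with $n$ of either parity. We use the following known facts.

First, $\mathcal G_\sigma$ is of trace class for $\operatorname{Re}\beta>1/2$. It continues meromorphically in β, by subtracting a Taylor polynomial of $h=\sum h_kx^k$ and summing its contribution with Hurwitz zeta functions [11]. The family $\mathcal G_{-1}$ is entire. The poles of $\mathcal G_1$ lie at $2\beta=1-k$, $k\ge0$, and the polar part sends $h$ to the constant $h_k/(2\beta+k-1)$.

Second, the function

$$Z_\sigma(\beta)=\det(1-\mathcal G_\sigma)\det(1+\mathcal G_\sigma)$$

is the Selberg zeta function of $\mathrm{PSL}_2(\mathbb Z)$ with the character taking the value σ on the unit shift [11,12]. The product $Z_1Z_{-1}$ is the Selberg zeta function of the subgroup of index two [13].

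Third, both groups have genus zero and one cusp, and their elliptic points have orders $e=2,3$ and $e=3,3$, respectively. On the negative axis their zeta functions have simple poles at the half-odd integers, order

$$-(2j+1)+2\sum_e\big(j-\lfloor j/e\rfloor\big)$$

at $\beta=-j$, and no other zeros or poles [14, Sec. 2]. Thus $Z_{\pm1}(\beta)\ne0$ for non-integer $N$, and

$$\operatorname{ord}_{-j}Z_1=2m_++1,\qquad\operatorname{ord}_{-j}Z_{-1}=2m_- .\tag{20}$$

We also need the identity

$$\big[(1-\mathcal G_1)^{-1}1\big](0)=2\zeta(2\beta-1)/\zeta(2\beta).\tag{21}$$

For β>1 the Neumann series sums the $(-2\beta)$-th powers of the denominators of all finite continued fractions. Each rational in $(0,1)$ occurs twice, and 0 and 1 occur once. This proves (21), which extends to all β by continuation.

Now take $\lambda=\sigma$ in (10), call its right side $r$, and put $h(x)=\psi_y(1+x)$. The function $\Psi(x)=\mathcal G_\sigma h(x-1)$ solves

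$$\sigma\Psi(x)-\Psi(x+1)=x^N\psi_y(1+1/x).$$

The function $r$ is a combination of the powers $(1+x)^{N-k}$ with $0\le k\le2j$. Hurwitz zeta functions therefore provide a solution $\tilde r$ of $\sigma\tilde r(x)-\tilde r(x+1)=r(x)$. It is linear in $r$ and has no pole for $N>2j-1$.

By (3), the function $\psi_y-\Psi-\tilde r$ is multiplied by σ under the unit shift. It grows polynomially in vertical strips, so it is a constant $Q$, with $Q=0$ if $\sigma=-1$. Using also (4), we obtain

$$(1-\mathcal G_\sigma)h=Q+\tilde r(1+\cdot),\qquad\text{and}\quad h(0)=-r(0)\ \text{ if }\sigma=1.\tag{22}$$

Suppose that $N$ is not an integer and that $r=0$. Then $1-\mathcal G_\sigma$ is invertible. For σ=1 the right side of (21) is non-zero, so $h(0)=0$ forces $Q=0$. For both signs we get $h=0$. Together with the case of odd $N$, this shows that *$1-\sigma S_\sigma$ is invertible unless $N$ is an even integer*.

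We now show that the crossing at $N=2j$ is transversal. Write $N=2j+\varepsilon$, and symmetrize $1-\sigma S_\sigma$ with the square roots of the low weights. Its ε-derivative defines a form on its $m_\sigma$-dimensional kernel at ε=0. We claim that this form is non-degenerate.

Every vector $y$ in the kernel gives $r=O(\varepsilon)$. If the form were degenerate, one member of a suitable basis could be corrected by a term linear in ε so as to give $r=o(\varepsilon)$. We combine this with a consequence of the multilinearity of Fredholm determinants. If a holomorphic family maps $m$ vectors with independent limits to vectors of size $O(\varepsilon)$, then its determinant is $O(\varepsilon^m)$. It is $o(\varepsilon^m)$ if one of the images is $o(\varepsilon)$.

For σ=−1, equation (22) shows that $\det(1-\mathcal G_{-1})$ has order at least $m_-$, and a larger order in the degenerate case. For eigenpolynomials in $\mathcal V'$ the second term of (3) changes sign, so they give $m_-$ independent null vectors of $1+\mathcal G_{-1}$. Degeneracy would therefore contradict (20).

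For σ=1, let $\mathcal G^\circ$ be $\mathcal G_1$ with its polar part at $\beta=-j$ removed. In (22) this part can be absorbed into $Q$, and the modified constant converges as $\varepsilon\to0$. The holomorphic family

$$(h,Q)\mapsto\big((1-\mathcal G^\circ)h-Q,\ h(0)\big)$$

has determinant $2\det(1-\mathcal G_1)\,\zeta(2\beta-1)/\zeta(2\beta)$, by (21). At $\beta=-j$ the function $\zeta(2\beta)$ has a simple zero, and $\zeta(2\beta-1)\neq0$. So (22) shows that $\det(1-\mathcal G_1)$ has order at least $m_++1$, and a larger order in the degenerate case. The holomorphic family

$$(h,Q)\mapsto\big((1+\mathcal G^\circ)h-Q,\ h_{2j+1}+(2\beta+2j)Q\big)$$

has determinant $(2\beta+2j)\det(1+\mathcal G_1)$. The eigenpolynomials in $\mathcal V'$ have $h_{2j+1}=0$ and give it $m_++1$ independent null vectors. Hence $\det(1+\mathcal G_1)$ has order at least $m_+$. Degeneracy would again contradict (20), and the claim follows.

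By invertibility, the count (14) has a constant value $\nu_j^\sigma$ on $2j<N<2j+2$. By transversality, each of the $m_\sigma$ vanishing eigenvalues of $1-\sigma S_\sigma$ is negative on exactly one side of $N=2j$. With (19) this gives

$$\nu_j^\sigma+\nu_{j-1}^\sigma=2a_\sigma+m_\sigma=n_j^\sigma+n_{j-1}^\sigma .$$

At $N=1$ the space $\mathcal V$ is spanned by $1+x$, with eigenvalue 3. So $\nu_0^\sigma=n_0^\sigma$, and by induction $\nu_j^\sigma=n_j^\sigma$. This establishes the columns λ>1 and λ<−1. Since $n_j^++n_j^-=\lfloor j/2\rfloor+1$, it also completes (B).

### Inside the unit disc

For $2j+1<N<2j+2$ the operator is self-adjoint, and by (16) it has $n_{j+1}^-+n_j^-$ negative eigenvalues. This gives the fourth row. For $N=2j+1$, by (17), the number of negative eigenvalues is the number of integers in $[0,j]$ congruent to 2 or 3 modulo 6. Subtracting $n_j^-$ gives the third row.

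For $2j<N<2j+1$ we compare the forms $[\psi,\psi]$ and $[\mathcal P\psi,\psi]$, as is done in index counts for Hamiltonian stability problems [15]. The root spaces of isolated real eigenvalues and of conjugate pairs are non-degenerate and mutually orthogonal for both forms. At a positive eigenvalue the two signatures agree, and at a negative one they are opposite. A conjugate pair of multiplicity $d$ contributes $d$ positive squares to each form.

Let $k_c$ be the number of eigenvalues in the upper half-plane. Let $(k_+,k_-)$ be the total signature of $[\cdot,\cdot]$ on the root spaces for $-1<\lambda<0$. These numbers are finite, because both forms have finitely many positive squares. On the orthogonal complement of all isolated root spaces, $\mathcal P$ has spectrum in $[0,1]$. Let κ and κ′ be the numbers of positive squares of the two forms there. By (11) and (16),

$$k_++k_c+\kappa=n_{j-1}^++n_{j-1}^-,\qquad k_-+k_c+\kappa'=n_{j-1}^+ .\tag{23}$$

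We claim that κ=κ′. First, $\mathcal P$ is injective on $\mathcal K$. Indeed, by (1), $\mathcal P\psi=0$ gives $\psi(x)=-\psi(1-x)$. So ψ is entire, and $\psi(x)=x^N\psi(1/x)$ with non-integer $N$ forces ψ=0. It follows that $\mathcal P$ has dense range on the complement.

For η>0 the operator $\mathcal P+\eta$ has an invertible symmetric square root on the complement. So the forms $[(\mathcal P+\eta)\psi,\psi]$ and $[(\mathcal P+\eta)\mathcal P\psi,\psi]$ have κ and κ′ positive squares. Their limits as η→0 have κ′ and κ positive squares, the latter by density of the range. A limit cannot gain positive squares, so κ=κ′.

Now (23) gives $k_+=k_-+n_{j-1}^-$ and

$$k_++k_-+2k_c=n_{j-1}^-+2(n_{j-1}^+-\kappa).$$

Pontryagin's theorem [9] states that a bounded symmetric operator on a Pontryagin space with κ positive squares has a κ-dimensional invariant subspace on which the form is non-negative. Since 0 and 1 are not eigenvalues on $\mathcal K$, we conclude that

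$$\kappa>0\ \Longrightarrow\ \text{there is a real eigenfunction with }0<\lambda<1\text{ and }[\psi,\psi]\ge0 .\tag{24}$$

This completes (A).

## IV. The Non-real Part of the Spectrum

To prove (C) we must prevent eigenvalues from remaining inside the continuous spectrum. We use the following oscillation property.

*Let $N$ be a non-integer, and let $\psi\in\mathcal K$ be a real eigenfunction with $0<\lambda<1$ and $\psi(0)\ne0$. Then ψ has at least three zeros in $(0,1)$.*

The proof realizes ψ as the boundary value of a solution of a heat equation, whose zeros we then count.

### A Laplace representation

Let $\gamma_c$ be the parabola $\operatorname{Re}\sqrt{-t}=c$, and let $\Omega_c\supset[0,\infty)$ be the closed region inside it. For $F$ holomorphic on some $\Omega_c$ and of growth at most $e^{O(\sqrt{|t|})}$ there, put

$$\mathcal LF(x)=\frac{\Gamma(N+1)}{2\pi i}\int_{\gamma_c}e^{-tx}(-t)^{-N-1}F(t)\,dt .$$

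We orient $\gamma_c$ so that $\mathcal L(t^n)=(-N)_nx^{N-n}$. Fix an integer $r>N$. Then $(\mathcal LF)^{(r)}$ is the ordinary Laplace transform of $(-1)^rt^{r-N-1}F(t)/\Gamma(-N)$, so $\mathcal L$ is injective. By (3),

$$\lambda\psi(x)-\psi(x+1)=x^N\psi(1+1/x)=\mathcal LG(x),\qquad G(t)=2^Ne^{-t/2}\sum_ny_n\frac{(t/2)^n}{n!}.$$

The $y_n$ grow at most polynomially, so for some $M$

$$|G(t)|\le M(1+|t|)^Me^{(|t|-\operatorname{Re}t)/2}.\tag{25}$$

In particular $G$ is polynomially bounded on every $\Omega_c$. Put $\lambda=e^{-t_0}$ and $F(t)=G(t)/(\lambda-e^{-t})$. We show that $F$ is regular at $t_0$ and that $\psi=\mathcal LF$.

Summing over both parities, we have

$$\sum_n(-1)^n\binom Nne_n(x)\overline{e_n(x')}=2^N(x+\overline{x'})^N .$$

Differentiate $r$ times in each variable and set $x=x'=1+i\xi$. The right side is then independent of ξ. The terms with $n>N$ have one sign, and each $e_n^{(r)}(1+i\xi)$ tends to zero as $|\xi|\to\infty$. So $\sum|\binom Nn||e_n^{(r)}(1+i\xi)|^2$ is bounded, and the Cauchy–Schwarz inequality gives $\psi^{(r)}(1+i\xi)\to0$.

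Being polynomially bounded on half-planes, $\psi^{(r)}$ is the Laplace transform of a distribution Φ on $[0,\infty)$. It satisfies

$$(\lambda-e^{-t})\Phi=(-1)^rt^{r-N-1}G(t)/\Gamma(-N).$$

Thus $e^{-t}\Phi$ is an integrable function apart from a local term $\alpha\,\mathrm{p.v.}(t-t_0)^{-1}+\alpha'\delta_{t_0}$. Its Fourier transform is $e^{-i\xi t_0}(\alpha'\mp i\pi\alpha)+o(1)$ as $\xi\to\pm\infty$, which forces $\alpha=\alpha'=0$. So $G(t_0)=0$. Moreover $\psi-\mathcal LF$ is a polynomial which is multiplied by λ under the unit shift, and hence is zero.

### Counting zeros

The only possible poles of $F$ are simple and lie at $t_k=t_0+2\pi ik$, $k\ne0$. Choose $c$ so small that $\Omega_c$ contains none of them. For $s>0$ define

$$u(t,s)=\frac{\Gamma(N+1)}{2\pi i}\int_{\gamma_c}{}_0F_1(-N;-t\tau)\,e^{-s\tau}(-\tau)^{-N-1}F(\tau)\,d\tau=\sum_{\text{all }n\ge0}\frac{t^n\psi^{(n)}(s)}{n!\,(-N)_n}.\tag{26}$$

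The kernel ${}_0F_1$ is bounded by $e^{2|\operatorname{Im}\sqrt{t\tau}|}$ times a power of $1+|t\tau|$, so $\mathcal L$ applies to $u(\cdot,s)$. The series shows that

$$u_s=tu_{tt}-Nu_t,\qquad u(0,s)=\psi(s),\qquad\mathcal Lu(\cdot,s)(x)=x^N\psi(s+1/x),\tag{27}$$

the last identity first for large $x$ and then by continuation. In particular $u(\cdot,1)=G$.

With $\nu=N+1$, the modified Bessel function satisfies

$$2Y^{\nu/2}K_\nu(2\sqrt Y)=\Gamma(\nu)\,{}_0F_1(1-\nu;Y)+\Gamma(-\nu)\,Y^\nu\,{}_0F_1(1+\nu;Y).$$

On inserting this into (26), the second term gives an integrand holomorphic in $\Omega_c$, and it contributes nothing. Hence for $\operatorname{Re}t>0$

$$u(t,s)=\frac1{\pi i}\int_{\gamma_c}t^{\nu/2}(-\tau)^{-\nu/2}K_\nu\big(2\sqrt t\sqrt{-\tau}\big)\,e^{-s\tau}F(\tau)\,d\tau .\tag{28}$$

Take $s=1$ and use $K_\nu(z)\sim\sqrt{\pi/2z}\,e^{-z}$. This shows that $G$, and hence $F$, is $O(e^{-c\sqrt{|t|}})$ at infinity in every region $\Omega_{c'}$. Therefore (26) converges uniformly down to $s=0$ for $t$ in compact subsets of $\Omega_{c/4}$, with a growth bound in $t$ uniform in $s$. Likewise (28) remains valid at $s=0$ for $t>0$. Letting $s\to0$ in (27) gives $u(\cdot,0)=F$.

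The function $F$ has at least one pole. Otherwise (25) and the maximum principle would make it entire of exponential type, with indicator at most $(1-|\cos\theta|)/2$. An indicator is the support function of a compact convex set [16], and this bound forces the set to be $\{0\}$. An entire function of zero exponential type which is polynomially bounded on ℝ is a polynomial. As $F$ decays on the positive axis, it would vanish, and so would ψ.

Let $k\ge1$ be the least index for which $t_{\pm k}$ are poles, and write $\sqrt{-t_k}=a-ib$ with $a,b>0$. The numbers $\operatorname{Re}\sqrt{-t_l}$ increase strictly with $|l|$. Moving the contour in (28) past this pair of poles gives

$$u(t,s)=t^{\nu/2-1/4}e^{-2a\sqrt t}\lambda^s\left[E\cos\big(2b\sqrt t-2\pi ks+\theta\big)+o(1)\right]\tag{29}$$

as $t\to\infty$, uniformly for $0\le s\le1$, with constants $E>0$ and θ.

For a large integer $L$ define $T(s)$ by $2b\sqrt{T(s)}=2\pi(L+ks)-\theta$. By (29), $u>0$ on the curve $t=T(s)$, and $F$ has at least $2k$ zeros between $T(0)$ and $T(1)$. Let $z_F$ be the number of zeros of $F$ in $(0,T(0))$. Then $G=(\lambda-e^{-t})F$ has at least $z_F+2k+1$ zeros in $(0,T(1))$, counted with multiplicity.

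We now apply Sturm's argument for parabolic equations [17] in the region $0\le s\le1$, $0\le t\le T(s)$. An interior zero of order $m$ splits into $m$ simple zeros at slightly earlier times. So for some $s_1<1$ the function $u(\cdot,s_1)$ changes sign at least $z_F+2k+1$ times.

Equation (27) has no zeroth-order term. By the weak maximum principle, each of the resulting intervals of constant sign is joined to the bottom or the sides of the region by a path in $s\le s_1$ on which $u$ keeps that sign. Paths of opposite sign cannot cross. Hence $u$ has at least $z_F+2k+1$ zeros on the bottom and sides. There are $z_F$ zeros on the bottom, and none on the right side or at the corner $(0,0)$. Thus $u(0,s)=\psi(s)$ vanishes at least $2k+1\ge3$ times in $(0,1)$, as claimed.

### The interval −3/2<β<−1

Here $j=1$ and $2<N<3$. From (5),

$$p_{00}=2(3/2)^N,\qquad\det A=\tfrac8{81}(3-N)\,p_{00}^2,$$

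so $A$ is positive definite. An eigenfunction with λ<0 would have high coordinates $(\lambda-D)^{-1}Cy$ with $y\ne0$, and the right side of (13) would vanish. But $D\ge0$ and $\Gamma(-N)<0$, so that expression is negative. There is thus no negative eigenvalue.

Suppose that ψ is as in (24), and put $\rho=\sum_{n\ge4}\frac n2|c_n|$. Applying $(w\,d/dw)^2$ to $(1+w)^N+(1-w)^N$ at $w=1$ gives

$$\sum_{n\ge4}\frac{n^2}4\left|\binom Nn\right|=\binom N2-N(N+1)2^{N-5}\le\frac12\binom N2 .$$

Together with $[\psi,\psi]\ge0$ and the Cauchy–Schwarz inequality, this yields

$$2\rho^2\le3c_0^2+c_2^2 .$$

Equation (4) reads $2^Nc_0=(\lambda-1)\sum_nc_n$, and it implies $5|c_0|\le|c_2|+\rho/2$. If $|c_2|\le\rho$, these inequalities give $|c_0|\le0.3\rho$ and $2\rho^2\le1.27\rho^2$, so that ψ=0. Hence $\rho<|c_2|$, and $g$ is strictly monotone as a function of $w^2\in[0,1]$.

It follows that ψ has at most one zero in $[0,1]$. Also $\psi(0)\ne0$, since otherwise (4) would give a second zero at 1. This contradicts the oscillation property. So κ=0, and (23) gives $k_c=1$. The first part of (C) follows.

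### Below each negative integer

At $N=2j$ the matrix of $\mathcal T$ in the monomial basis has positive entries. Its Perron eigenvalue $\lambda_*$ is simple, with eigenfunction

$$\psi_*=\lim_{n\to\infty}\lambda_*^{-n}\,\mathcal T^n(1+x)^N\in\mathcal V,$$

and $\lambda_*\ge p_{00}>2$. Each iterate is a positive combination of functions $(1+x)^N(1+vw)^N$ with $-1\le v\le1$, whose coordinates are $v^n$. So the even coordinates $y_n$ of $\psi_*$ are non-increasing in $n$.

By (18), $(R\mathcal P)^2=R\mathcal P+2$ on $\mathcal V$. Hence $\mathcal P\psi=\lambda\psi$ implies $\mathcal PR\psi=\psi+(2/\lambda)R\psi$. Put $\omega=(\lambda_*-2/\lambda_*)^{-1}\in(0,1)$. The invertible maps $R-\omega$ and $R+\omega$ then send the eigenspaces of $\lambda_*$ and $2/\lambda_*$ into each other. So $2/\lambda_*\in(0,1)$ is a simple eigenvalue on $\mathcal V$, with eigenfunction $\hat\psi=(R-\omega)\psi_*$.

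The coordinates $y_{N-n}-\omega y_n$ of $\hat\psi$ are non-decreasing, so they change sign at most once. By Descartes' rule, the corresponding polynomial in $w^2$ has at most one positive zero, counted with multiplicity. Moreover $\hat\psi(0)=(1-\omega)\psi_*(0)\ne0$, and $\hat\psi(1)\ne0$ by (4). Thus $\hat\psi$ has at most one zero in $[0,1]$, counted with multiplicity.

Now let $N$ decrease to $2j$, so that δ→0 in (12). By Pontryagin's theorem, $\mathcal K$ contains a $(j+1)$-dimensional invariant subspace on which the form is non-negative. For the weights $|\binom Nn|$, it is the graph of a contraction from the low to the high coordinates. By (8) and (12) we have $\|B\|=\|C\|\le\sqrt\delta$, so $\mathcal P$ acts on this subspace as $A+O(\sqrt\delta)$.

Hence $\mathcal P$ has an eigenvalue $\lambda_N\to2/\lambda_*$, with an eigenfunction whose low coordinates converge to those of $\hat\psi$. Its high coefficients satisfy $\sum|c_n|=O(\sqrt\delta)$. The corresponding series $g$ therefore converge uniformly on $|w|\le1$.

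Suppose that $\lambda_N$ were real along a sequence $N\downarrow2j$. Taking real parts and applying Hurwitz's theorem, we would obtain real eigenfunctions with $0<\lambda_N<1$, with $\psi(0)\ne0$, and with at most one zero in $(0,1)$. The oscillation property excludes this. So $\lambda_N$ is non-real for all $N$ slightly above $2j$, which completes (C).

To summarize, the eigenvalues of modulus at least one are now counted at every negative β. All isolated eigenvalues are counted for $-2\le\beta<0$ and on every interval $[-j-1,-j-1/2]$. As β decreases from 0, the leading eigenvalue is the only isolated one down to β=−1. There the embedded eigenvalue $(5-\sqrt{17})/2$ gives rise to a non-real pair, which persists until β=−3/2. Below that value a negative eigenvalue appears, and it crosses −1 at β=−2, as Prellberg observed. The non-real pair is invisible to a search along the real axis, and it rules out self-adjointness on any Hilbert space containing its eigenfunctions.

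Two questions remain open. We have not classified the embedded eigenvalues, and in particular we have not shown that κ=0 for $j\ge2$. For these $j$ we have also not determined how the additional $2(n_{j-1}^+-\kappa)$ eigenvalues divide between the negative axis and non-real pairs.
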